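\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bicats}{\ensuremath{\mathbf{Bicat}_s}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\h}{\mathbin{|}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ul}{\underline}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Weak vertical composition via shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of a theorem of Cheng and Corner: up to
equivalence, every braided monoidal category comes from a doubly-degenerate
tricategory that is strict apart from its vertical composition. Our 2-cells are
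finitely supported families of objects indexed by an interval. They are composed
vertically by concatenation and horizontally by pointwise tensor product. The
proof uses Mac Lane's strictification theorem and the braiding axioms, and needs
no cliques, no topology and no coherence theorem for braids.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A tricategory cannot in general be made completely strict, and the obstruction is
already visible when there is just one 0-cell and one 1-cell. In that case the
Eckmann--Hilton argument produces a braiding, and in a strict 3-category this
braiding is an identity. Some weakness must therefore be kept, but there is a
choice of where to keep it. Gordon, Power and Street \cite{gps} keep it in
interchange. Joyal and Kock \cite{jk}, prompted by a conjecture of Simpson
\cite{sim}, obtain all braided monoidal categories from weak horizontal units.
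Cheng and Corner \cite{cc1} obtain them from weak vertical composition, by
enriching in the category \bicats\ of bicategories and strict functors.

In this paper we give a simpler proof of Cheng and Corner's theorem. The only
earlier proof we know is the original one; the sequel \cite{cc2} uses the theorem
as an ingredient in a biequivalence of 2-categories. That proof starts from
configurations of points in a square, labelled by objects of a braided monoidal
category $B$. Configurations related by horizontal sliding are assembled into
cliques. To define morphisms, these cliques are pulled back from the fundamental
groupoid of the configuration space to a free braided monoidal category, and then
pushed forward to $B$. The pulling back rests on coherence for braided monoidal
categories.

We keep Cheng and Corner's plan of stacking labelled points and taking morphisms
from $B$, but we dispense with the square. The idea is that a configuration up to
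sliding is just a row of labels at each of finitely many heights. Once $B$ is
strict monoidal we may multiply out each row, leaving one label at each height.
Horizontal composition then becomes pointwise tensor product. Moreover a
configuration now has a preferred value in $B$, namely the tensor product of its
labels from top to bottom, so there are no choices for a clique to record. This
value respects vertical composition exactly, and horizontal composition up to a
shuffle. All the properties of shuffles that we need follow from two short
calculations with the hexagon axioms.

The tools are classical. The shuffles come from Joyal and Street's observation
that a braiding makes the tensor product a monoidal functor
\cite[Section~5]{js}; we include a proof of the version we use. Defining
morphisms by pulling back along an evaluation of objects is the usual method of
strictification \cite{mac,pow}. Finitely supported functions under pointwise
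multiplication are familiar from McCord's model of classifying spaces \cite{mcc}.
Our contribution is to show that these tools suffice for the theorem.

\subsubsection*{Main construction}

For a braided strict monoidal category $B$, the objects of $\Sigma B$ are the
functions $[0,1) \to \ob B$ whose value is the unit at all but finitely many
points. A morphism between two such functions is a morphism of $B$ between the
ordered tensor products of their values.

\subsubsection*{Main theorem}

Every braided monoidal category is braided monoidal equivalent to the underlying
braided monoidal category of a doubly-degenerate \bicats-category.

\bigskip

In Section~\ref{one} we list the axioms to be checked. In Section~\ref{two} we
construct the shuffles, and in Section~\ref{three} we apply them to labelled
configurations on an interval. We build $\Sigma B$ in Section~\ref{four}, and
compute its braiding in Section~\ref{five}, which completes the proof.
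Section~\ref{six} mentions a possible extension.

\subsubsection*{How to read this paper quickly}

Readers who know that $\otimes$ is a monoidal functor can begin at
Definition~\ref{config}, and then go to the formula \eqref{horizontal} for the
horizontal tensor product and the calculation of the braiding in
Proposition~\ref{braided}.

\subsubsection*{Terminology conventions}

As in \cite{cc1}, weak constraints are invertible and strict ones are identities.
In a strict monoidal category we often write the tensor product of objects as
juxtaposition. Composition of morphisms is always written $\circ$.

\section{Doubly-degenerate \bicats-categories}\label{one}

We begin by spelling out the structure to be built, and the braiding it carries.

\subsection{The axioms}

A \bicats-category is a category enriched in \bicats\ with its cartesian product.
It is \emph{doubly-degenerate} if it has exactly one 0-cell and one 1-cell. Its
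single hom-bicategory is then a weak monoidal category $A$. We call this tensor
product \emph{vertical} and write it as $X/Y$, with unit $e$ and constraints
\[
\alpha_{X,Y,Z} \colon (X/Y)/Z \to X/(Y/Z), \qquad
\lambda_X \colon e/X \to X, \qquad
\rho_X \colon X/e \to X.
\]
The enriched composition and identity are strict monoidal functors
$A \times A \to A$ and $1 \to A$ satisfying the monoid axioms. We call the first
of these the \emph{horizontal} tensor product and write it as $X \h Y$. So a
doubly-degenerate \bicats-category is exactly a monoidal category
$(A,/,e,\alpha,\lambda,\rho)$ with a functor $\h \colon A \times A \to A$
satisfying the following conditions.

\begin{itemize}
\item[(A1)] $(A,\h,e)$ is a strict monoidal category.
\item[(A2)] $(f/f') \h (g/g') = (f \h g)/(f' \h g')$, for objects and for
morphisms.
\item[(A3)] $\alpha_{X,X',X''} \h \alpha_{Y,Y',Y''}
 = \alpha_{X|Y,\,X'|Y',\,X''|Y''}$, and likewise
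$\lambda_X \h \lambda_Y = \lambda_{X|Y}$ and $\rho_X \h \rho_Y = \rho_{X|Y}$.
\item[(A4)] $e/e = e$, and $\alpha_{e,e,e}$, $\lambda_e$ and $\rho_e$ are
identities.
\end{itemize}
Here (A2) and (A3), with $e \h e = e$, say that $\h$ is strict monoidal, and (A4)
says the same of $1 \to A$.

\subsection{The Eckmann--Hilton braiding}

The \emph{underlying braided monoidal category} $UA$ is $A$ with its vertical
tensor product and the Eckmann--Hilton braiding. With the orientation used in
\cite{cc1}, the braiding $\gamma_{X,Y} \colon X/Y \to Y/X$ is the composite
\begin{equation}\label{eh}
(e/Y) \h (X/e)
\xrightarrow{\ \lambda_Y \h \rho_X\ } Y \h X
\xrightarrow{\ \rho_Y^{-1} \h \lambda_X^{-1}\ } (Y/e) \h (e/X).
\end{equation}
By (A2) and (A1) the source is $(e \h X)/(Y \h e) = X/Y$, and the target is
$(Y \h e)/(e \h X) = Y/X$.

\section{Preliminaries on shuffles}\label{two}

Every monoidal category is monoidally equivalent to a strict one
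\cite[XI.3]{mac}, and a braiding can be transported along a monoidal equivalence
so that the equivalence becomes braided. So, until Theorem~\ref{main}, we fix a
\emph{strict} monoidal category $(B,\otimes,I)$ with a braiding $\sigma$. The
hexagon axioms read
\begin{equation}\label{hex}
\begin{aligned}
\sigma_{a,bc} &= (1_b \otimes \sigma_{a,c}) \circ (\sigma_{a,b} \otimes 1_c),\\
\sigma_{ab,c} &= (\sigma_{a,c} \otimes 1_b) \circ (1_a \otimes \sigma_{b,c}).
\end{aligned}
\end{equation}
Setting $b=c=I$ in the first and $a=b=I$ in the second shows that $\sigma$ is an
identity whenever one of its arguments is $I$.

\subsection{The tensor product as a monoidal functor}

Write $\cV$ for the category of strict monoidal categories and weak monoidal
functors that preserve the unit strictly. Thus a morphism of $\cV$ is a functor
$F$ with $FI = I$, together with natural isomorphisms
$\delta_{x,y} \colon F(xy) \to Fx \otimes Fy$ satisfying
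\begin{equation}\label{mon}
(\delta_{x,y} \otimes 1) \circ \delta_{xy,z}
 = (1 \otimes \delta_{y,z}) \circ \delta_{x,yz},
\qquad
\delta_{I,x} = 1 = \delta_{x,I}.
\end{equation}
The constraint of a composite $GF$ is
$\delta^G_{Fx,Fy} \circ G(\delta^F_{x,y})$. The category $\cV$ has finite
products, formed componentwise.

\begin{proposition}[Joyal--Street]\label{monoid}
$B$ is a monoid in $\cV$. Its unit is the strict functor $I \colon 1 \to B$, and
its multiplication is $\otimes \colon B \times B \to B$, whose constraint at
$x = (x_1,x_2)$, $y = (y_1,y_2)$ is
\[
1 \otimes \sigma_{y_1,x_2} \otimes 1 \colon x_1y_1x_2y_2 \to x_1x_2y_1y_2.
\]
\end{proposition}

\begin{proof}
In this proof we omit identity tensor factors. The constraint is natural and
invertible, and it is an identity if $y_1 = I$ or $x_2 = I$. This gives the unit
conditions in \eqref{mon} and the unit laws for the monoid.

The first equation in \eqref{mon} compares two maps
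$x_1y_1z_1x_2y_2z_2 \to x_1x_2y_1y_2z_1z_2$. Expanding each by \eqref{hex} gives
\[
\sigma_{y_1,x_2} \circ \sigma_{z_1,x_2y_2}
\;=\; (\sigma_{y_1,x_2} \otimes \sigma_{z_1,y_2}) \circ \sigma_{z_1,x_2}
\;=\; \sigma_{z_1,y_2} \circ \sigma_{y_1z_1,x_2},
\]
so $\otimes$ is a morphism of $\cV$.

For associativity, the functors $\otimes \circ (\otimes \times 1)$ and
$\otimes \circ (1 \times \otimes)$ are equal because $B$ is strict. Their
constraints are maps $x_1y_1x_2y_2x_3y_3 \to x_1x_2x_3y_1y_2y_3$, and these agree
because \eqref{hex} gives
\[
\sigma_{y_1y_2,x_3} \circ \sigma_{y_1,x_2}
\;=\; \sigma_{y_1,x_3} \circ (\sigma_{y_1,x_2} \otimes \sigma_{y_2,x_3})
\;=\; \sigma_{y_1,x_2x_3} \circ \sigma_{y_2,x_3}. \qedhere
\]
\end{proof}

\subsection{Shuffles}

Like any monoid, $B$ has an $n$-fold multiplication $T_n \colon B^n \to B$ in
$\cV$ for each $n \geq 0$. Its constraint at lists $x,y \in B^n$ is an isomorphism
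\[
\delta_{x,y} \colon x_1y_1 \cdots x_ny_n \longrightarrow
 x_1 \cdots x_n \, y_1 \cdots y_n,
\]
which we call a \emph{shuffle}. Shuffles have the following properties.

\begin{itemize}
\item[(S1)] They satisfy \eqref{mon}, where lists are multiplied componentwise.
\item[(S2)] For $x,y \in B^p$ and $x',y' \in B^q$, the shuffle of the concatenated
lists is
\[
\delta_{(x,x'),(y,y')}
 = (1 \otimes \sigma_{T_py,\,T_qx'} \otimes 1)
   \circ (\delta_{x,y} \otimes \delta_{x',y'}).
\]
\item[(S3)] Inserting $I$ at the same position in $x$ and in $y$ does not change
$\delta_{x,y}$.
\end{itemize}
Indeed (S1) holds because $T_n$ is a morphism of $\cV$. For (S2) and (S3), take
the constraints on both sides of the general associativity and unit laws
\[
T_{p+q} = T_2 \circ (T_p \times T_q), \qquad
T_{p+1+q} \circ (1_{B^p} \times I \times 1_{B^q}) = T_{p+q}.
\]

\section{Labelled configurations}\label{three}

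We now define the objects of $\Sigma B$ and evaluate them in $B$. We picture the
interval $[0,1)$ as running down the page.

\begin{definition}\label{config}
A \emph{configuration} is a function $X \colon [0,1) \to \ob B$ whose
\emph{support} $\{t : X(t) \neq I\}$ is finite. We write $e$ for the configuration
that is constantly $I$, and define
\[
(X \h Y)(t) = X(t) \otimes Y(t), \qquad
(X/Y)(t) = \begin{cases}
X(2t) & \text{if } t < \tfrac12,\\
Y(2t-1) & \text{if } t \geq \tfrac12.
\end{cases}
\]
\end{definition}

As $B$ is strict, $\h$ is associative with unit $e$. Evaluating at each $t$ also
gives
\begin{equation}\label{objects}
(X/X') \h (Y/Y') = (X \h Y)/(X' \h Y'), \qquad e/e = e.
\end{equation}

\begin{definition}
Given configurations $X$ and $Y$, choose points $t_1 < \dots < t_n$ that include
both supports, and let $x$ and $y$ be the lists of values of $X$ and $Y$ at these
points. Put
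\[
EX = x_1 \cdots x_n, \qquad
\delta_{X,Y} = \delta_{x,y} \colon E(X \h Y) \longrightarrow EX \otimes EY.
\]
\end{definition}

Adding a further point does not change $EX$, and by (S3) it does not change
$\delta_{X,Y}$. Any two choices of points can be compared with their union, so
both are well-defined.

\begin{proposition}\label{eval}
We have $Ee = I$ and $E(X/Y) = EX \otimes EY$, and the following equations hold.
\begin{gather}
(\delta_{X,Y} \otimes 1) \circ \delta_{X|Y,Z}
 = (1 \otimes \delta_{Y,Z}) \circ \delta_{X,Y|Z},
\qquad \delta_{e,X} = 1 = \delta_{X,e}, \label{d1}\\
\delta_{X/X',\,Y/Y'} = (1 \otimes \sigma_{EY,EX'} \otimes 1)
 \circ (\delta_{X,Y} \otimes \delta_{X',Y'}), \label{d2}\\
\delta_{(X/X')/X'',\,(Y/Y')/Y''} = \delta_{X/(X'/X''),\,Y/(Y'/Y'')}, \label{d3}\\
\delta_{e/X,\,e/Y} = \delta_{X,Y} = \delta_{X/e,\,Y/e}. \label{d4}
\end{gather}
\end{proposition}

\begin{proof}
Clearly $Ee = I$. Equation \eqref{d1} is (S1), applied at points that include the
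supports of $X$, $Y$ and $Z$. For the rest, note that the operation $/$ rescales
two copies of the interval and places one after the other, preserving the order
within each. So it concatenates lists of values. This gives the formula for
$E(X/Y)$, and turns \eqref{d2} into (S2). It also shows that both sides of
\eqref{d3} are the shuffle of $(x,x',x'')$ and $(y,y',y'')$, and that every term
of \eqref{d4} is the shuffle of $x$ and $y$.
\end{proof}

\section{The main construction}\label{four}

In this section we add morphisms, extend both operations to them, and verify
(A1)--(A4).

\subsection{The category $\Sigma B$ and its tensor products}

\begin{definition}
The category $\Sigma B$ has configurations as its objects, and
\[
\Sigma B(X,Y) = B(EX,EY),
\]
with composition and identities as in $B$.
\end{definition}

Thus $E$ becomes a full and faithful functor $\Sigma B \to B$. We can specify a
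morphism of $\Sigma B$ by giving its source, its target and its image under $E$,
and we can check an equation between parallel morphisms by applying $E$.

For $f \colon X \to X_1$ and $g \colon Y \to Y_1$ we define
$f/g \colon X/Y \to X_1/Y_1$ and $f \h g \colon X \h Y \to X_1 \h Y_1$ by
\begin{align}
E(f/g) &= Ef \otimes Eg, \label{vertical}\\
E(f \h g) &= \delta_{X_1,Y_1}^{-1} \circ (Ef \otimes Eg) \circ \delta_{X,Y}.
\label{horizontal}
\end{align}
Both operations are functorial, since $\otimes$ is.

By Proposition~\ref{eval}, $E$ takes the same value on $(X/Y)/Z$ as on $X/(Y/Z)$,
and the same value on $e/X$, $X$ and $X/e$. So we may define $\alpha$, $\lambda$
and $\rho$ to be the isomorphisms that $E$ sends to identities. Their naturality
and the pentagon and triangle axioms hold after applying $E$, because $B$ is
strict. Hence $(\Sigma B,/,e,\alpha,\lambda,\rho)$ is a monoidal category, and $E$
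is a strict monoidal functor from it to $B$.

We will twice use the following special case of \eqref{horizontal}. If $Ef$ and
$Eg$ are identities, then
\begin{equation}\label{special}
E(f \h g) = \delta_{X_1,Y_1}^{-1} \circ \delta_{X,Y}.
\end{equation}

\subsection{Strictness and interchange}

\begin{proposition}\label{structure}
With these tensor products, $\Sigma B$ is a doubly-degenerate \bicats-category.
\end{proposition}

\begin{proof}
The equations on objects were noted in Section~\ref{three}. They show that the
morphisms compared below are parallel, so it is enough to compare their images
under $E$.

(A1) By \eqref{horizontal}, $E((f \h g) \h h)$ is obtained by conjugating
$Ef \otimes Eg \otimes Eh$ with $(\delta \otimes 1) \circ \delta$, taken at the
sources on one side and at the targets on the other. For $E(f \h (g \h h))$ we
conjugate with $(1 \otimes \delta) \circ \delta$ instead. These agree by
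\eqref{d1}. The second part of \eqref{d1} gives $1_e \h f = f = f \h 1_e$.

(A2) Write $m$ for the map $1 \otimes \sigma \otimes 1$ in \eqref{d2}. Using
\eqref{d2} and then naturality of $\sigma$, we have
\begin{align*}
&E\big((f/f') \h (g/g')\big)\\
&\quad= (\delta \otimes \delta)^{-1} \circ m^{-1} \circ
   (Ef \otimes Ef' \otimes Eg \otimes Eg') \circ m \circ (\delta \otimes \delta)\\
&\quad= (\delta \otimes \delta)^{-1} \circ
   (Ef \otimes Eg \otimes Ef' \otimes Eg') \circ (\delta \otimes \delta)\\
&\quad= E\big((f \h g)/(f' \h g')\big).
\end{align*}

(A3) By \eqref{special} and \eqref{d3}, $E(\alpha \h \alpha)$ is an identity. By
\eqref{special} and \eqref{d4}, so are $E(\lambda \h \lambda)$ and
$E(\rho \h \rho)$. This is the defining property of $\alpha$, $\lambda$ and
$\rho$.

(A4) Since $e/e = e$, each of $\alpha_{e,e,e}$, $\lambda_e$ and $\rho_e$ is an
endomorphism of $e$. Each has image $1_I$, so is the identity.
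\end{proof}

\section{The main theorem}\label{five}

It remains to compare $U\Sigma B$ with $B$. For $b \in B$, let $\ul{b}$ be the
configuration with value $b$ at $0$ and value $I$ elsewhere.

\begin{proposition}\label{braided}
The functor $E \colon U\Sigma B \to B$ is a braided monoidal equivalence.
\end{proposition}

\begin{proof}
We know that $E$ is strict monoidal, full and faithful. It is surjective on
objects, as $E\ul{b} = b$. By \eqref{eh} and functoriality of $\h$,
\[
\gamma_{X,Y} = (\rho_Y^{-1} \circ \lambda_Y) \h (\lambda_X^{-1} \circ \rho_X)
\colon (e/Y) \h (X/e) \longrightarrow (Y/e) \h (e/X).
\]
Both factors are sent to identities by $E$, so \eqref{special} gives
\[
E\gamma_{X,Y} = \delta_{Y/e,\,e/X}^{-1} \circ \delta_{e/Y,\,X/e}.
\]
By \eqref{d2} and the second part of \eqref{d1},
\[
\delta_{e/Y,\,X/e} = \sigma_{EX,EY}, \qquad
\delta_{Y/e,\,e/X} = 1_{EY} \otimes \sigma_{I,I} \otimes 1_{EX} = 1.
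\]
Thus $E\gamma_{X,Y} = \sigma_{EX,EY}$. So $E$ is a braided monoidal functor and an
equivalence of categories, and hence a braided monoidal equivalence.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Let $B$ be a braided monoidal category, not necessarily strict. Then $B$ is
braided monoidal equivalent to $UA$ for some doubly-degenerate \bicats-category
$A$.
\end{theorem}

\begin{proof}
As in Section~\ref{two}, choose a braided strict monoidal category $B'$ that is
braided monoidal equivalent to $B$, and put $A = \Sigma B'$. This is a
doubly-degenerate \bicats-category by Proposition~\ref{structure}, and
$UA \simeq B' \simeq B$ as braided monoidal categories by
Proposition~\ref{braided}.
\end{proof}

\begin{remark}
Although $E$ sends the vertical constraints to identities, they are not in general
identities in $\Sigma B$. For example $(\ul{a}/\ul{b})/\ul{c}$ has its labels at
$0,\frac14,\frac12$, whereas $\ul{a}/(\ul{b}/\ul{c})$ has them at
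$0,\frac12,\frac34$. This is as it must be: Kock \cite{koc} shows that strict
associativity in both directions, with strict interchange, forces a degenerate
symmetry.
\end{remark}

\section{Future work}\label{six}

Proposition~\ref{monoid} has a counterpart for Gray-categories, whose horizontal
composition can be presented as a strictly associative weak functor. This suggests
labelling the points of the interval by composable 2-cells of a Gray-category,
with the aim of replacing an arbitrary tricategory by a triequivalent
\bicats-category. We leave that question open here.

\end{document}
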